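# Isoholomorphic flows characterize unramified double covers: a sharp converse for the Lagrange bitop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragović and Gajić integrated the Lagrange bitop by showing that, on an unramified double cover with Prym initial data, certain differentials stay holomorphic during the motion. We prove the converse for an arbitrary curve. If two such differentials stay holomorphic along three flows, then the curve has a fixed-point-free involution and the initial data lie on the Prym variety. Explicit curves show that neither the second differential nor the third flow can be dropped. In the four-sheeted setting of the bitop, the first-order flows suffice. We also extend their realization theorem from equally split covers of hyperelliptic curves to all unramified double covers of all curves, with the exact minimal Lax degree in the hyperelliptic case.

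## 1. Introduction

### Notation

Throughout, $X$ is a compact connected Riemann surface of genus $g\ge1$, and $\Theta\subset\operatorname{Pic}^{g-1}(X)$ is the divisor of effective classes.

Principal parts $E_1,\dots,E_m$ at points $P_1,\dots,P_m$ define a class $[E_1,\dots,E_m]\in H^1(X,\mathcal O)$. Such classes act on $\operatorname{Pic}(X)$ by translation. Up to a constant factor, the class is the vector of $b$-periods of the normalized differential of the second kind with singular parts $dE_a$.

Let $\sigma$ be a fixed-point-free involution of $X$, with quotient $\pi:X\to C$. Mumford [M] showed that $\operatorname{Nm}^{-1}(K_C)=\Pi^+\sqcup\Pi^-$, according to the parity of $h^0$, and that both pieces are translates of the Prym variety. In particular $\Pi^-\subset\Theta$.

For $\xi\in\operatorname{Pic}^{g-1}(X)\setminus\Theta$, we call $(\sigma,\xi)$ a **Prym pair** if $\sigma$ is a fixed-point-free involution and $\operatorname{Nm}\xi=K_C$, that is, $\xi\in\Pi^+$.

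### Known results

The normalized spectral curve of the Lagrange bitop has a function $\lambda$ with four simple poles $P_1,\dots,P_4$. It also has a fixed-point-free involution $\sigma$ with $\lambda\circ\sigma=\lambda$ and $\sigma P_a=P_{a'}$, where the prime exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$. The motion is linear in a direction
$$U(c)=[c_1\lambda,\,-c_1\lambda,\,c_2\lambda,\,-c_2\lambda].$$
In this notation, Dragović and Gajić proved the following.

* **Isoholomorphicity** [DG, Theorem 2]. For a Prym pair, $\xi+tU(c)+P_a-P_{a'}\in\Theta$ for all $t$ and $a$. Equivalently, the four differentials $\Omega^a_{a'}$, recalled in §2, stay holomorphic. In the other direction, they observed only that holomorphicity forces $\Theta$ to contain some torus [DG, Proposition 7].
* **Realization** [DG, Theorem 3]. The bitop hierarchy realizes the unramified double covers of hyperelliptic curves that come from dividing the branch points into two sets of equal size.

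The method was later applied to systems of Hess–Appel'rot type [DG2], and a gyroscope was added to the bitop in [DGJ]. Adler, Shiota and van Moerbeke [ASvM, §6.2] construct Pfaff lattice solutions from unramified double covers; there every other $\tau$-function vanishes along an infinite family of flows. In all these works the symmetry is part of the input.

The strongest necessity theorems I know are those of Krichever [K2]. He characterizes Jacobians of curves with an involution by adding to the trisecant criterion a condition that detects the involution. Both of his theorems concern involutions **with fixed points**. He notes an obstacle in the unramified case and leaves that case open; see also [K3].

### New results

Let $P\ne Q$ be points of $X$, with local coordinates $z_P,z_Q$ centred at them. Put
$$V_r=[z_P^{-r},\,-z_Q^{-r}],\qquad r=1,2,3.$$

**Theorem 1.** *For $\xi\in\operatorname{Pic}^{g-1}(X)\setminus\Theta$, the following are equivalent.*

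1. *For both signs and all $(x,y,t)\in\mathbb C^3$,*
$$\xi+xV_1+yV_2+tV_3\pm(P-Q)\in\Theta .$$
2. *There is a Prym pair $(\sigma,\xi)$ with $\sigma P=Q$ and $z_Q\circ\sigma=z_P+O(z_P^4)$.*

*The result is sharp. If condition 1 is assumed for only one sign, or only for $t=0$, then $X$ need not have any fixed-point-free involution.*

No symmetry, genericity or function $\lambda$ is assumed. The theorem therefore applies to normalized irreducible spectral curves of Lax matrices of any size. It starts from a curve, and is an unramified counterpart of the involution-detecting part of [K2].

In the setting of the bitop, higher flows are not needed, and the isoholomorphicity theorem becomes an equivalence.

**Theorem 2.** *Let $\lambda$ be any function of degree four on $X$ with simple poles $P_1,\dots,P_4$, and let $\xi\in\operatorname{Pic}^{g-1}(X)\setminus\Theta$. The following are equivalent.*

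1. *$\xi+U(c)+P_a-P_{a'}\in\Theta$ for all $c\in\mathbb C^2$ and all $a$.*
2. *There is a Prym pair $(\sigma,\xi)$ with $\lambda\circ\sigma=\lambda$ and $\sigma P_a=P_{a'}$.*

*Outside a countable set of ratios $c_1:c_2$, independent of $\xi$, it suffices to assume condition 1 along the single trajectory $\xi+tU(c)$.*

For the realization theorem, let $n\ge2$ and fix any $B\in\mathfrak{so}(2n,\mathbb C)$ with $2n$ distinct eigenvalues. Let $\mathcal H_N(B)$ be the space of skew-symmetric matrices
$$L=\lambda^NB+\lambda^{N-1}M_1+\dots+M_N .$$
It carries the flows $\dot L=[L,\lambda\chi+\Omega]$, where $\chi,\Omega\in\mathfrak{so}(2n)$, $\chi$ is constant, $[\chi,B]=0$ and $[\chi,M_1]=[B,\Omega]$. The component of $\Omega$ commuting with $B$ only conjugates $L$, and we set it to zero. For $n=2$ and $B\in\mathbb C\chi$ this is the bitop hierarchy.

We say that $L$ **realizes** $\pi:X\to C$ if the curve $\det(\mu-L(\lambda))=0$ is reduced and irreducible, its normalization is $X$, and $\mu\mapsto-\mu$ induces the covering involution.

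**Theorem 3.** *Let $\pi:X\to C$ be any connected unramified double cover, and let $g_C$ be the genus of $C$.*

* *(a) If $C$ has a map of degree $n$ to $\mathbb P^1$, then $\pi$ is realized in $\mathcal H_N(B)$ for every $N>1+(2g_C-2)/n$.*
* *(b) If $n=g_C+1$, then $\pi$ is realized in $\mathcal H_2(B)$, the complex phase space of Ratiu's symmetric heavy top [R] in dimension $2n$.*
* *(c) Let $n=2$, let $C$ be hyperelliptic with $g_C\ge2$, and let $\pi$ correspond to a division of the branch points into sets of sizes $2d_1$ and $2d_2$. Then $\pi$ is realized in $\mathcal H_N(B)$ if and only if $N\ge\max(d_1,d_2)$.*

*In each of these realizations every $\xi\in\Pi^+\setminus\Theta$ occurs, the flows move $\xi$ linearly, and the $2n$ differentials $\Omega^a_{a'}$ stay holomorphic.*

By (c), the original hierarchy realizes all $2^{2g_C}-1$ covers of a hyperelliptic curve. The theorem in [DG] gives $\frac12\binom{2g_C+2}{g_C+1}$ of them for odd $g_C$, and none for even $g_C$. The plane spectral curves in Theorem 3 may be more singular than the generic one.

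Theorem 1 is the main result. Its proof uses Krichever's Baker–Akhiezer functions and commuting operators [K1]. The idea of finding an involution by comparing a Baker–Akhiezer function with its dual, with the help of quasi-periodicity, appears in [K2]. Theorem 3 uses the standard orthogonal spectral construction (cf. [H]).

## 2. Baker–Akhiezer functions and involutions

Fix distinct points $P_1,\dots,P_m$, with local coordinates $k_a^{-1}$ centred at them. Put $X^\circ=X\setminus\{P_1,\dots,P_m\}$. Let $\mathcal A$ be the ring of meromorphic functions on $X$ that are holomorphic on $X^\circ$. Represent $\xi\notin\Theta$ by a divisor $D$ supported in $X^\circ$.

Let $E_a$ be polynomials in $k_a$ without constant term, depending linearly on a time vector $\mathbf t$. Put $\xi_{\mathbf t}=\xi+[E_1,\dots,E_m]$. We take $\mathbf t$ small, so that $\xi_{\mathbf t}\notin\Theta$. Define two spaces.

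* $\mathcal B_{\mathbf t}$ consists of the meromorphic functions $\psi$ on $X^\circ$ with $\operatorname{div}\psi\ge-D$ such that $\psi e^{-E_a}$ is meromorphic at each $P_a$.
* $\mathcal B^*_{\mathbf t}$ consists of the meromorphic differentials $\varphi$ on $X^\circ$ with $\operatorname{div}\varphi\ge D$ such that $\varphi e^{E_a}$ is meromorphic at each $P_a$.

These are the sections of $\xi_{\mathbf t}$ and of $K_X-\xi_{\mathbf t}$ with poles allowed at the $P_a$. Both bundles have $h^0=h^1=0$. Hence the principal parts of an element can be prescribed arbitrarily, and they determine it.

In particular there are unique $\psi_a\in\mathcal B_{\mathbf t}$ and $\varphi_a\in\mathcal B^*_{\mathbf t}$, holomorphic in $\mathbf t$, whose expansions at $P_b$ in $k=k_b$ are
$$\psi_a=k\,w_{ab}\,e^{E_b},\qquad \varphi_a=v_{ab}\,e^{-E_b}\frac{dk}{k},$$
$$w=1+\sum_{j\ge1}w_jk^{-j},\qquad v=1+\sum_{j\ge1}v_jk^{-j}.$$
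We regard $\psi$ and $\varphi$ as column vectors, and put $\beta=w_1$ and $\Omega^a_b=\psi_a\varphi_b$. The residue theorem for $\Omega^a_b$ gives
$$v_1=-\beta^T. \tag{1}$$

For $a\ne b$, the differential $\Omega^a_b$ has at most simple poles at $P_a$ and $P_b$, with residues $\pm\beta_{ab}$, and no other poles. Also, $\psi_a$ spans $H^0(\xi_{\mathbf t}+P_a)$. Therefore
$$\Omega^a_b\text{ is holomorphic}\iff\beta_{ab}=0\iff\xi_{\mathbf t}+P_a-P_b\in\Theta. \tag{2}$$

We use two settings. Each comes with a symbol $T$ and a sign $\varepsilon$.

**Setting (D).** Here $(P_1,P_2)=(P,Q)$, $k_1=1/z_P$, $k_2=-1/z_Q$, and
$$E_1=xk+yk^2+tk^3,\qquad E_2=xk-yk^2+tk^3 .$$
Thus $\xi_{\mathbf t}=\xi+xV_1+yV_2+tV_3$. We put $T=\partial_x$ and $\varepsilon=-1$. We also allow the restriction to $t=0$.

**Setting (L).** Here the $P_a$ are all the poles of a function $\lambda$, they are simple, and $k_a=\lambda$. We put $T=\lambda$ and $\varepsilon=1$.

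An *operator* is an $m\times m$ matrix polynomial in $T$ whose coefficients are germs of holomorphic functions of $\mathbf t$ at $0$. Comparing principal parts shows that the $T^j\psi_a$, $j\ge0$, form a basis of $\mathcal B_{\mathbf t}$. Likewise the $T^j\varphi_a$ form a basis of $\mathcal B^*_{\mathbf t}$.

So an operator annihilating $\psi$ or $\varphi$ is zero, and each $f\in\mathcal A$ determines a unique operator $L_f$ with $L_f\psi=f\psi$. Suppose that $N$ is the largest pole order of $f$ and that $f=f_ak_a^N+\cdots$ at $P_a$. Then $L_f$ has leading term $\operatorname{diag}(f_a)T^N$.

In setting (L), $L_f$ is a Lax matrix with eigenvector $\psi$. The trace of $\Omega^a_b$ under $\lambda$ is $\delta_{ab}\,d\lambda$, as its principal part at infinity shows. Hence $(\Omega^a_b/d\lambda)$ is the spectral projector, and the $\Omega^a_b$ are the differentials of [DG].

The first lemma is the known direction, with a short proof.

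**Lemma 1.** *Let $(\sigma,\xi)$ be a Prym pair such that $\sigma$ permutes the marked points, say $\sigma P_a=P_{a'}$. Suppose that $E_a+\sigma^*E_{a'}$ is holomorphic at $P_a$ for all $a$. Then $\beta_{aa'}\equiv0$.*

*Proof.* Let $\omega$ be the pullback of a differential on $C$ with divisor $\pi_*D$. Then $\psi_a\,(\sigma^*\psi_a)\,\omega$ is a $\sigma$-invariant meromorphic differential. Its only possible poles are simple poles at $P_a$ and $P_{a'}$. The two residues are equal and sum to zero. The residue at $P_a$ is a nonzero multiple of $\beta_{aa'}$. ∎

The second lemma produces the involution. Let $a\mapsto a'$ be a fixed-point-free involution of the indices, and let $\gamma_a$ be nonzero constants with $\gamma_{a'}=\varepsilon\gamma_a$. Put
$$\tilde\psi_a=\gamma_a\varphi_{a'},$$
and define the operator $\tilde L_f$ by $\tilde L_f\tilde\psi=f\tilde\psi$. Its leading term is $\varepsilon^N\operatorname{diag}(f_{a'})T^N$.

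**Lemma 2.** *Suppose that all $L_f$ and $\tilde L_f$ lie in a $\mathbb C$-algebra $Z$ of operators in which every nonzero element has a constant diagonal leading coefficient. Then there is a Prym pair $(\sigma,\xi)$ with*
$$\sigma P_a=P_{a'},\qquad \sigma^*k_{a'}=\varepsilon k_a+O(1),\qquad \tilde L_f=L_{f\circ\sigma}.$$

*Proof.* **Step 1: $Z=\{L_f: f\in\mathcal A\}$.** For $N\ge2g$, Riemann–Roch gives functions $f$ with arbitrary leading coefficients $(f_a)$. So every element of $Z$ differs from some $L_f$ by an element of order less than $2g$. The latter elements form a space of dimension at most $2gm$. Thus $\{L_f\}$ has finite codimension in $Z$.

Let $Y\in Z$. Since $\mathcal A$ is infinite-dimensional, there are $f\neq0$ and $h$ in $\mathcal A$ with $YL_f=L_h$. Hence $Y\psi=(h/f)\psi$. Applying $T^j$, we see that multiplication by $h/f$ preserves the fractional ideal $\mathcal B_0$. So $h/f\in\mathcal A$ and $Y=L_{h/f}$.

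**Step 2: the involution.** By Step 1, $\tilde L_f=L_{\tau f}$ for an algebra endomorphism $\tau$ of $\mathcal A$. It is injective and preserves each finite-dimensional space of functions of pole order at most $N$. It is therefore bijective. Hence $\tau f=f\circ\sigma$ for an automorphism $\sigma$ of $X$ permuting the $P_a$.

Comparing leading terms gives $(f\circ\sigma)_a=\varepsilon^Nf_{a'}$. Apply this for all $N\ge2g$, with $f_b=\delta_{ba'}$. We obtain $\sigma P_a=P_{a'}$ and $\sigma^*k_{a'}=\varepsilon k_a+O(1)$.

So $\sigma^2$ fixes $P_a$ with derivative $1$. Since $g\ge1$, the stabilizer of a point in $\operatorname{Aut}X$ is finite, and so acts faithfully on the tangent line. Hence $\sigma^2=1$.

**Step 3: the Prym condition.** At $\mathbf t=0$, define a linear isomorphism
$$\mathcal B_0\to\sigma^*\mathcal B_0^*,\qquad T^j\psi_a\mapsto\sigma^*(T^j\tilde\psi_a).$$
It is $\mathcal A$-linear because $\tilde L_f=L_{f\circ\sigma}$. It is therefore multiplication by a meromorphic differential $\omega$ on $X$ whose divisor on $X^\circ$ is $D+\sigma D$.

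From $\omega\psi_a=\gamma_a\sigma^*\varphi_{a'}$ we get
$$\omega=(\gamma_a+o(1))\,k_a^{-2}dk_a\quad\text{at }P_a .$$
So $\operatorname{div}\omega=D+\sigma D$ on all of $X$. The differential $\sigma^*\omega$ has the same divisor, and its leading coefficient at $P_a$ is $\varepsilon\gamma_{a'}=\gamma_a$. Hence $\sigma^*\omega=\omega$.

At a fixed point of $\sigma$, an invariant differential has odd order, whereas $D+\sigma D$ has even multiplicity. So $\sigma$ has no fixed points. Finally, $\omega$ descends to a differential on $C$ with divisor $\pi_*D$, so $\operatorname{Nm}\xi=K_C$. ∎

## 3. The equivalence in Theorem 1

We work in setting (D). Condition 2 makes $E_1+\sigma^*E_2$ holomorphic at $P$. Condition 1 then follows from Lemma 1, (2) and analytic continuation.

Now assume condition 1. By (2), $w_1=\operatorname{diag}(\alpha,\delta)$ for some functions $\alpha,\delta$ of $(x,y,t)$. Put $s=\operatorname{diag}(1,-1)$ and $q_j=(w_j)_{12}$. In this section a prime denotes $\partial_x$.

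### Step 1. The potential is traceless

Comparing principal parts, and using $[w_1,s]=0$, gives
$$\psi_y=s\psi''+u\psi,\qquad \psi_t=\psi'''+A_1\psi'+A_0\psi$$
for some matrices $u,A_1,A_0$. In terms of $w$, these equations read
$$w_y+k^2ws=s(k^2w+2kw'+w'')+uw, \tag{3}$$
$$w_t=3k^2w'+3kw''+w'''+A_1(kw+w')+A_0w. \tag{4}$$
The coefficients of $k$ and $k^0$ give
$$u=[w_2,s]-2sw_1',\qquad A_1=-3w_1',\qquad A_0=-3w_2'-3w_1''+3w_1'w_1 .$$
In particular
$$u_{12}=-2q_2,\qquad (A_0)_{12}=-3q_2',\qquad \operatorname{tr}u=2(\delta'-\alpha').$$

Take the $(1,2)$ entries of the coefficients of $k^{-1}$ in (3) and (4):
$$q_3=-q_2'+q_2\delta,\qquad 0=3q_3'+3q_2''-3\alpha'q_2-3q_2'\delta .$$
Substituting the first equation into the second gives the key identity
$$q_2\,(\delta'-\alpha')=0. \tag{5}$$

From here to the end of Step 3 we set $t=0$. Suppose that $q_2\equiv0$. Then $\partial_y\psi_1=\psi_1''+u_{11}\psi_1$. Since $X^\circ$ is connected and $\psi_1\neq0$, near $Q$ we have
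$$\psi_1=k^{-j}\bigl(c(x,y)+O(k^{-1})\bigr)e^{kx-k^2y},\qquad c\not\equiv0,$$
for some $j$. The leading term of the equation gives $-c=c$, a contradiction.

So $q_2\not\equiv0$, and (5) yields $\operatorname{tr}u=0$.

### Step 2. The dual function satisfies the same equation

The residue theorem for the differentials $\psi_a'\varphi_b$ gives
$$w_2+w_1v_1^T+v_2^T+w_1'=0 .$$
Together with (1), this shows that $v_1=-w_1$ and that $v_2+w_2^T$ is diagonal. Comparing principal parts, we obtain
$$-\varphi_y=s\varphi''+\bigl([v_2,s]+2sv_1'\bigr)\varphi=s\varphi''+u^T\varphi .$$

Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $\tilde\psi=J\varphi$, so that $\gamma_1=1$ and $\gamma_2=-1$. Every traceless $2\times2$ matrix $M$ satisfies $JM^TJ^{-1}=-M$. Hence both $\psi$ and $\tilde\psi$ are annihilated by
$$H=\partial_y-s\partial_x^2-u .$$
The commutators $[H,L_f]$ and $[H,\tilde L_f]$ involve only $\partial_x$. They annihilate $\psi$ and $\tilde\psi$ respectively, so they vanish.

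### Step 3. An algebra to which Lemma 2 applies

An arbitrary operator commuting with $H$ may have a leading coefficient that depends on $y$. We exclude this by using the compactness of the Jacobian.

Let $\mathcal G$ be the space of isomorphism classes of triples $(\zeta,e_1,e_2)$, where $\zeta\in\operatorname{Pic}^{g-1}(X)$ and $e_a$ is a nonzero vector in the fibre of $\zeta$ at $P_a$. Rescaling $e_2$ makes $\mathcal G$ a principal $\mathbb C^*$-bundle over $\operatorname{Pic}^{g-1}(X)$. Twisting by the transition functions $e^{E_a}$ defines a holomorphic action of the times on $\mathcal G$. This action covers the translations and commutes with $\mathbb C^*$.

Let $\mathcal G^\circ$ be the part of $\mathcal G$ over the complement of $\Theta$. The construction of §2 can be started at any point of $\mathcal G^\circ$, with leading terms $k_ae_a$ for $\psi_a$ and $e_a^{-1}dk_a/k_a$ for $\varphi_a$. It depends holomorphically on that point, because $h^0=h^1=0$ throughout $\mathcal G^\circ$. By uniqueness, restarting it at a later time gives the same functions. So each coefficient of $L_f$ or $\tilde L_f$ is the restriction, to our orbit, of a holomorphic matrix function on $\mathcal G^\circ$.

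Rescaling $e_2$ by $c$ replaces $\psi$ by $\operatorname{diag}(1,c)\psi$, and $\tilde\psi$ by $c^{-1}\operatorname{diag}(1,c)\tilde\psi$. It therefore conjugates all these matrix functions by $\operatorname{diag}(1,c)$.

Call a matrix function of $(x,y)$ *admissible* if it is the restriction of a holomorphic function on $\mathcal G^\circ$ with this equivariance. Admissible functions are closed under sums, products and $\partial_x$. Their diagonal entries have the form $F(\xi+xV_1+yV_2)$, with $F$ holomorphic off $\Theta$.

*If such a diagonal entry is an affine function of $x$, then it is independent of $x$.* To see this, fix a small $y$ and put $\zeta=\xi+yV_2$. The identity $F(\zeta+xV_1)=F(\zeta)+cx$ continues analytically to all $x$ outside a discrete set. Since the Jacobian is a compact group, there are real $x_j\to\infty$ with $\zeta+x_jV_1\to\zeta$. Continuity of $F$ at $\zeta$ gives $c=0$.

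Let $Z$ be the algebra of operators that have admissible coefficients and commute with $H$. It contains all $L_f$ and $\tilde L_f$. Let
$$Y=Y_N\partial_x^N+Y_{N-1}\partial_x^{N-1}+\cdots\in Z,$$
with $Y_{-1}=0$ if $N=0$. The equation $\partial_yY=[s\partial_x^2+u,Y]$ has three consequences.

* The coefficient of $\partial_x^{N+2}$ gives $[s,Y_N]=0$, so $Y_N$ is diagonal.
* The diagonal part of the coefficient of $\partial_x^{N+1}$ gives $Y_N'=0$.
* The diagonal part of the coefficient of $\partial_x^{N}$ gives $\partial_yY_N=2s\,(Y_{N-1}')_{\rm diag}$.

Thus the diagonal entries of $Y_{N-1}$ are affine in $x$, and hence independent of $x$. It follows that $\partial_yY_N=0$, so $Y_N$ is constant.

Lemma 2 now gives a Prym pair $(\sigma,\xi)$ with $\sigma P=Q$ and $z_Q\circ\sigma=z_P+O(z_P^2)$.

### Step 4. The coordinates agree to third order

Condition 1 also holds with $\xi_{\mathbf t}$ in place of $\xi$, for all small $\mathbf t\in\mathbb C^3$. The resulting involution has the same value and derivative at $P$ as $\sigma$, so it equals $\sigma$. Thus $\operatorname{Nm}\xi_{\mathbf t}$ is constant, and each $V_r$ has trace zero in $H^1(C,\mathcal O)$.

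Use $z=z_P$ as a coordinate on $C$ at $\pi(P)$. Then, for $r=1,2,3$, the principal part of $z^{-r}-(z_Q\circ\sigma)^{-r}$ is that of a meromorphic function on $C$ with no other poles.

Suppose that $z_Q\circ\sigma=z+cz^r+\cdots$, with $r=2$ or $3$. This principal part is then $rc/z$. Since $C$ has a connected unramified double cover, it is not rational, and so $c=0$. Taking $r=2$ and then $r=3$ proves condition 2. ∎

## 4. Sharpness in Theorem 1

We specify the coordinates through $k_1=1/z_P$ and $k_2=-1/z_Q$. Then
$$V_1=[k_1,k_2],\qquad V_2=[k_1^2,-k_2^2],\qquad V_3=[k_1^3,k_2^3].$$

### One sign is not enough

Let $X$ be the smooth plane quartic
$$(r^2-p^2)^2=p^3+1 .$$
It has no fixed-point-free involution, because its automorphisms are projective linear and an involution of $\mathbb P^2$ fixes a line pointwise.

The involution $\iota:r\mapsto-r$ defines a double cover $f:X\to Y$ of an elliptic curve. It exchanges the two points at infinity, $P=(1:1:0)$ and $Q=(1:-1:0)$, where $r$ has double poles.

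Take $k_1=\sqrt r$ at $P$ and $k_2=\iota^*k_1$. Then $r=-k_2^2$ at $Q$, so $V_2=0$. The classes $V_1$ and $V_3$ are pulled back from $Y$.

For a general point $e\in Y$, put $\xi=f^*e+Q-P$. Then
$$\xi+xV_1+yV_2+tV_3+P-Q\in f^*\operatorname{Pic}^1(Y)\subset\Theta .$$

If $\xi$ were effective, so would be $K_X-f^*e-Q+P$. A differential cannot have just one simple pole, so $f^*e+Q$ would lie on a line. But the line through $f^*e$ is $p=\text{const}$, which does not contain $Q$. Hence $\xi\notin\Theta$.

### The first two flows are not enough

Let $Y_0$ be the smooth model of
$$r^2+2pr=p-\frac1{p+1}.$$
It is a double cover of the $p$-line, branched at $-1$ and at the three distinct roots of $p(p+1)^2=1$. So it has genus one. Name the following points of $Y_0$:

* $S_1,S_2$, where $p=0$;
* $R_1,R_2$, where $r=0$;
* $Q$, where $p=-1$;
* $P$ and $W$, where $p=\infty$, with $r\to\frac12$ at $P$ and $r\sim-2p$ at $W$.

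Then
$$\operatorname{div}p=S_1+S_2-P-W,\qquad \operatorname{div}(p+1)=2Q-P-W,$$
$$\operatorname{div}r=R_1+R_2-Q-W .$$

Let $X$ be the double cover $h^2=pr$ of $Y_0$. It is branched at $S_1,S_2,R_1,R_2,P,Q$, and we use the same letters for the points above them. So $X$ has genus four, and the sum of these six points is a canonical divisor. Since its genus is even, $X$ has no fixed-point-free involution.

Put $\kappa=p/h$, $\ell=h-\kappa$ and $\nu=(p+1)r$. The defining equations give
$$\ell^2=\nu+\nu^{-1},\qquad \kappa^2-\nu^{-1}=2p+r, \tag{6}$$
$$\operatorname{div}\kappa=S_1+S_2+Q-P-R_1-R_2 .$$

The zero divisor of $\nu$ on $X$ is $2(Q+R_1+R_2)$. Hence $(\nu,\ell)$ defines a map $f$ of degree three onto the elliptic curve $Y:\ell^2=\nu+\nu^{-1}$. If $o\in Y$ is the point $\nu=0$, then $f^*o=Q+R_1+R_2$. Using $\operatorname{div}\kappa$, we get
$$K_X\sim2(P+R_1+R_2)=2P-2Q+2f^*o. \tag{7}$$

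Take $k_1=\kappa$ at $P$ and $k_2=\ell$ at $Q$. Subtracting the principal parts of $\kappa$ from $V_1$ leaves the principal parts of $\ell$ at $Q,R_1,R_2$. So $V_1$ is pulled back from $Y$.

By (6), the function $\kappa^2-\nu^{-1}$ has poles only at $P$ and $Q$. Its principal parts there are those of $\kappa^2$ and $-\ell^2$. So $V_2=0$.

The family $\xi_e=f^*e+P-Q$, $e\in Y$, is therefore invariant under the first two flows. The class $\xi_e-(P-Q)=f^*e$ is effective. By (7), so is
$$K_X-(\xi_e+P-Q)=f^*(2o-e).$$
Thus $\xi_e\pm(P-Q)\in\Theta$ for all $e$.

It remains to find an $e$ with $\xi_e\notin\Theta$. Suppose there is none. Then, for general $e$, Serre duality gives a differential $\omega_e\ne0$ that vanishes on $f^*e+P$ and has at most a simple pole at $Q$. By the residue theorem it is holomorphic.

The trace of $\omega_e$ on $Y$ vanishes at $e$, so it is zero. Hence $\omega_e$ annihilates $V_1$:
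$$\operatorname{res}_P\kappa\,\omega_e+\operatorname{res}_Q\ell\,\omega_e=0 .$$
Since $\omega_e(P)=0$, it follows that $\omega_e\in H^0(K_X-P-Q)$.

The curve $X$ is not hyperelliptic, because $\deg\kappa=3$ and a curve with functions of degrees two and three has genus at most two. So $H^0(K_X-P-Q)$ has dimension two. The ratio of two basis elements is a nonconstant function of degree at most four. The existence of the $\omega_e$ makes it constant on the general fibre of $f$. It is therefore pulled back from $Y$, and has degree at least six. This contradiction completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

We work in setting (L), with $(E_a)=\lambda\,(t_1,-t_1,t_2,-t_2)$. Condition 2 implies condition 1 by Lemma 1, (2) and analytic continuation.

Assume condition 1, so that $\beta_{aa'}\equiv0$. For $\chi=\operatorname{diag}(c_1,-c_1,c_2,-c_2)$, put $\partial_\chi=c_1\partial_{t_1}+c_2\partial_{t_2}$. Comparing principal parts and using (1) gives
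$$\partial_\chi\psi=A_\chi\psi,\qquad \partial_\chi\varphi=-A_\chi^T\varphi,\qquad A_\chi=\lambda\chi+[\beta,\chi]. \tag{8}$$
The next coefficient in the first equation is $\partial_\chi\beta+[w_2,\chi]=[\beta,\chi]\beta$. Thus
$$\partial_\chi\beta_{ab}=\sum_j(\chi_j-\chi_a)\beta_{aj}\beta_{jb}\qquad\text{whenever }\chi_a=\chi_b. \tag{9}$$

Let $b\notin\{a,a'\}$, and choose $\chi$ with $\chi_a=\chi_b=1$. Then (9) and (8) become
$$\partial_\chi\beta_{ab}=0,\qquad \partial_\chi\psi_a=\lambda\psi_a-2\beta_{ab'}\psi_{b'}. \tag{10}$$
If $\beta_{ab'}\equiv0$, the second equation contradicts the expansion of $\psi_a$ at $P_{a'}$, where $\partial_\chi E_{a'}=-\lambda$. So none of the eight entries $\beta_{ab}$ with $b\notin\{a,a'\}$ vanishes identically.

Next apply (9) to the entry $(a,a')$, with $\chi_a=0$ and $\chi_b=1$. This gives
$$\beta_{ab}\beta_{ba'}=\beta_{ab'}\beta_{b'a'} .$$
These four relations say that
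$$\frac{\beta_{13}}{\beta_{42}}=\frac{\beta_{14}}{\beta_{32}}=\frac{\beta_{23}}{\beta_{41}}=\frac{\beta_{24}}{\beta_{31}}=:\rho .$$
By (10), the first ratio is annihilated by $\partial_{t_1}+\partial_{t_2}$, and the second by $\partial_{t_1}-\partial_{t_2}$. So $\rho$ is a nonzero constant.

Put $\gamma_1=\gamma_2=-\rho$ and $\gamma_3=\gamma_4=1$. Then
$$\beta_{ab}=-\frac{\gamma_a}{\gamma_b}\,\beta_{b'a'}\qquad(a\ne b).$$
By (8), the vector with entries $\tilde\psi_a=\gamma_a\varphi_{a'}$ satisfies $\partial_\chi\tilde\psi=A_\chi\tilde\psi$. Hence all $L_f$ and $\tilde L_f$ lie in the algebra
$$Z=\{Y:\ \partial_\chi Y=[A_\chi,Y]\text{ for all }\chi\}.$$

Let $Y=Y_N\lambda^N+\cdots\in Z$. The coefficient of $\lambda^{N+1}$ shows that $Y_N$ is diagonal. The diagonal part of the coefficient of $\lambda^N$ shows that it is constant. Lemma 2 gives a Prym pair with $\sigma P_a=P_{a'}$. Since $\tilde L_\lambda=\lambda=L_\lambda$, we also have $\lambda\circ\sigma=\lambda$.

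For the last assertion, note that $\operatorname{Pic}^0(X)$ has only countably many abelian subvarieties. For each of them, the vectors $c$ with $U(c)$ tangent to it form a linear subspace of $\mathbb C^2$. Exclude the ratios given by those subspaces that have dimension one.

For any other $c\ne0$, the Zariski closure of the subgroup $\{tU(c)\}$ is an abelian subvariety whose tangent space contains all of $U(\mathbb C^2)$. Membership in $\Theta$ is a Zariski closed condition. So condition 1 along this one trajectory implies condition 1 in full. ∎

## 6. Proof of Theorem 3

Let $\lambda$ be a function of degree $n$ on $C$ with reduced polar divisor $\Delta$. Any map of degree $n$ takes this form after a Möbius transformation. On $X$, the function $\lambda$ has $2n$ simple poles $P_a$; write $\sigma P_a=P_{a'}$. Label the eigenvalues $b_a$ of $B$ so that $b_{a'}=-b_a$.

**Construction.** Suppose that there is a function $\mu\in\mathcal A$ with
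$$\sigma^*\mu=-\mu,\qquad \mu=b_a\lambda^N+O(\lambda^{N-1})\ \text{ at each }P_a. \tag{11}$$
Take any $\xi\in\Pi^+\setminus\Theta$. Use setting (L) with $E_a=-t\chi_a\lambda$, where $\chi_{a'}=-\chi_a$.

With $\omega$ as in Lemma 1, define a symmetric $\mathbb C[\lambda]$-bilinear form on $\mathcal B_t$ by
$$\langle F_1,F_2\rangle\,d\lambda=\operatorname{Tr}_\lambda\bigl(F_1\,(\sigma^*F_2)\,\omega\bigr).$$
Put $G_{ab}=\langle\psi_a,\psi_b\rangle$. The poles of $\psi_a(\sigma^*\psi_b)\omega$ are bounded by $P_a+P_{b'}$.

If $b\ne a'$, the trace has at most a simple pole, at infinity, so $G_{ab}=0$. If $b=a'$, there is a double pole at $P_a$, and
$$G_{aa'}=(\lambda^2\omega/d\lambda)(P_a)\ne0 .$$
So $G$ is invertible and independent of $\lambda$ and $t$.

Since $\mu$ is anti-invariant, $L_\mu G$ is skew-symmetric. Choose a matrix $S$ whose columns are eigenvectors of $B$ with eigenvalues $b_a$. The nonzero entries of $S^TS$ are exactly those in positions $(a,a')$, so we can scale the columns to get $S^TS=G^{-1}$. Then
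$$L=SL_\mu S^{-1}=S(L_\mu G)S^T$$
is skew-symmetric with leading term $\lambda^NB$.

The values $b_a$ are distinct, so $\mu$ generates $\mathbb C(X)$ over $\mathbb C(\lambda)$. The characteristic polynomial of $L$ is therefore the minimal polynomial of $\mu$, and $L$ realizes $\pi$.

As in (8), $\dot\psi=-A_\chi\psi$, so $\dot L_\mu=[L_\mu,A_\chi]$. Differentiating the constant matrix $G$ shows that $A_\chi G$ is skew-symmetric. Thus $L(t)$ is a trajectory of the hierarchy, along which $\xi_t$ moves linearly. By Lemma 1 and (2), the $\Omega^a_{a'}$ stay holomorphic.

It remains to find $\mu$ in each case.

**(a)** Write $\pi_*\mathcal O_X=\mathcal O_C\oplus\eta$. The anti-invariant functions in $\mathcal A$ of pole order at most $N$ form the space $H^0(C,\eta(N\Delta))$. Their leading coefficients can be prescribed as in (11) whenever
$$H^1\bigl(C,\eta((N-1)\Delta)\bigr)=0. \tag{12}$$
This holds if $(N-1)n>2g_C-2$.

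**(b)** Let $\Lambda$ be a general line bundle of degree $g_C+1$. The bundles for which $\Lambda(-p)$ is special for some point $p$ form a locus of dimension at most $g_C-1$. So $|\Lambda|$ is a base-point-free pencil. The bundle $\eta\otimes\Lambda$ is also general, and hence nonspecial. Taking $\Delta\in|\Lambda|$ reduced gives (12) with $N=2$.

**(c)** In any realization with $n=2$, the map $\lambda:C\to\mathbb P^1$ has degree two and is unramified over infinity. Since $g_C\ge2$, it is the hyperelliptic map. In this coordinate,
$$X:\quad y_1^2=f_1(\lambda),\quad y_2^2=f_2(\lambda),\qquad \sigma(y_1,y_2)=(-y_1,-y_2),$$
where $f_i$ is monic of degree $2d_i$ and $f_1f_2$ is squarefree.

The ring $\mathcal A$ has basis $1,y_1,y_2,y_1y_2$ over $\mathbb C[\lambda]$. Its anti-invariant elements are therefore
$$\mu=u_1(\lambda)y_1+u_2(\lambda)y_2,$$
with $u_1,u_2$ polynomials. If $\mu$ has pole order at most $N$, then so does each summand, as one sees by changing the sign of $y_1$.

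The four values of $\mu/\lambda^N$ at infinity are $\pm c_1\pm c_2$, where $c_i$ is the coefficient of $\lambda^{N-d_i}$ in $u_i$. They are the eigenvalues of $B$, and so are distinct. This forces $c_1c_2\neq0$, and hence $N\ge\max(d_1,d_2)$.

Conversely, let $N\ge\max(d_1,d_2)$. The eigenvalues of $B$ are $\pm b_1$ and $\pm b_3$. With a suitable labelling of the poles,
$$\mu=\frac{b_1+b_3}{2}\,\lambda^{N-d_1}y_1+\frac{b_1-b_3}{2}\,\lambda^{N-d_2}y_2$$
satisfies (11). ∎

## References

[ASvM] M. Adler, T. Shiota, P. van Moerbeke, *Pfaff τ-functions*, Math. Ann. 322 (2002); arXiv:solv-int/9909010.

[DG] V. Dragović, B. Gajić, *The Lagrange bitop on so(4)×so(4) and geometry of the Prym varieties*, Amer. J. Math. 126 (2004), 981–1004; arXiv:math-ph/0201036. Statement numbers refer to the arXiv version.

[DG2] V. Dragović, B. Gajić, *Systems of Hess–Appel'rot type*, Comm. Math. Phys. 265 (2006), 397–435.

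[DGJ] V. Dragović, B. Gajić, B. Jovanović, *Heavy rigid body with a gyroscope in* $\mathbb R^n$, arXiv:2601.03965.

[H] N. Hitchin, *Stable bundles and integrable systems*, Duke Math. J. 54 (1987), 91–114.

[K1] I. Krichever, *Methods of algebraic geometry in the theory of non-linear equations*, Russian Math. Surveys 32:6 (1977), 185–213.

[K2] I. Krichever, *Characterizing Jacobians of algebraic curves with involution*, arXiv:2109.13161.

[K3] I. Krichever, *Abelian pole systems and Riemann–Schottky type systems*, arXiv:2202.04585.

[M] D. Mumford, *Prym varieties I*, in: Contributions to Analysis, Academic Press, 1974, 325–350.

[R] T. Ratiu, *Euler–Poisson equations on Lie algebras and the N-dimensional heavy rigid body*, Amer. J. Math. 104 (1982), 409–448.
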